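# Two Dynamical Barriers for Single-Site Excitations in Discrete Nonlinear Schrödinger Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the fate of a single-site excitation of amplitude $A$ in the discrete nonlinear Schrödinger lattice with nonlinearity $|u|^{2\sigma}u$. Kevrekidis, Espinola-Rocha, Drossinos and Stefanov argued that a solitary wave forms on the chain when the energy is negative, that is, when $g=A^{2\sigma}>2(\sigma+1)$. We prove that for large $\sigma$ there are two separate barriers. The barrier between dispersion and permanent trapping lies at $g\sim4.432\sqrt{d\sigma}$ in every dimension $d$. On the chain, the barrier for relaxation to a standing wave lies at $g\sim2\sigma$. For $\sqrt\sigma\ll g\le(2-\varepsilon)\sigma$ the excitation instead converges to a breather that pulsates forever. On both sides of the second barrier we determine the final state and the radiated power and energy. We also give explicit trapping conditions for all $\sigma$ and $d$. For the infinite cubic chain they prove trapping at the excited site for $g>8/\sqrt3$, where the best previous bound was $g>9$.

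## I. Introduction

Light injected into one guide of a nonlinear waveguide array diffracts at low intensity and localizes at high intensity [2]. The standard model of this crossover is the discrete nonlinear Schrödinger (DNLS) equation
$$i\dot u_n=-\Delta_2u_n-|u_n|^{2\sigma}u_n,\qquad u_n(0)=A\delta_{n,0},\qquad n\in\mathbb Z^d, \tag{1}$$
where $\Delta_2$ is the discrete Laplacian and $\sigma>0$. The power $\sum|u_n|^2$ and the energy $H$ are conserved. In terms of $g=A^{2\sigma}$, the initial energy is
$$H_{ss}=A^2\Big(2d-\frac g{\sigma+1}\Big).$$

Kevrekidis, Espinola-Rocha, Drossinos and Stefanov [1] argued, with numerical support, that on the chain a solitary wave forms whenever $H_{ss}<0$, that is,
$$g>2(\sigma+1). \tag{2}$$
For the cubic square lattice they used the condition $H_{ss}<H_0$, where $H_0$ is the largest energy of a standing wave. They left two questions open: where is the actual threshold, and which state does the dynamics select?

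The transition has been studied numerically for a long time [3], including at very large exponents [4], but little has been proved. The conservation laws show that negative energy prevents uniform decay [5]. This neither locates the surviving excitation nor shows that it converges. Shi and Wong [6] recently proved trapping at the excited site of cubic paths and cycles for $g>9$, while simulations indicate a threshold near $4$.

Convergence is known for sufficiently small perturbations of strongly localized states, by work of Bambusi [7] on oscillator chains and of Maeda and Yoneda [8] on Eq. (1) with $d=1$, $\sigma=3$. In the presence of an external potential, Cuccagna [9] found standing waves that are orbitally but not asymptotically stable, and Maeda [10] constructed small attracting quasiperiodic states. Johansson and Aubry [11] constructed multi-site quasiperiodic DNLS breathers.

We answer both questions of Ref. [1] for large $\sigma$. Up to narrow windows around the two barriers, the outcome on the chain is as follows, with $\kappa_1\approx4.432$ and $K$ a large constant.

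| Range of $g$ | Long-time behavior |
|---|---|
| $g<\kappa_1\sqrt\sigma$ | free radiation only |
| $g>\kappa_1\sqrt\sigma$ | permanent trapping at the excited site |
| $K\sqrt\sigma<g<2\sigma$ | pulsating breather plus radiation |
| $g>2\sigma$ | standing wave plus radiation |

Condition (2) therefore overestimates the trapping threshold by a factor of order $\sqrt\sigma$, yet it is asymptotically exact as a threshold for relaxation. The first two rows hold in every dimension. The last row also covers every fixed $\sigma\ge3$ once $A$ is large.

Section II treats two solvable models that determine the barriers. Section III establishes the trapping barrier, and Section IV establishes the relaxation barrier and identifies the final state. Section V lists what remains open.

Throughout we put $u=Ae^{-2idt}v$, so that
$$i\dot v=-Tv-g|v|^{2\sigma}v,\qquad v(0)=\delta_0. \tag{3}$$
Here $T=\Delta_2+2d$ is the adjacency operator and $\delta_n$ is the unit vector at site $n$. We write $\|\cdot\|$ for the $\ell^2$ norm. The solution is global, retains the point symmetries of the lattice, and satisfies
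$$\|v\|=1,\qquad \mathcal E(v):=\langle v,Tv\rangle+\frac g{\sigma+1}\sum_n|v_n|^{2\sigma+2}=\frac g{\sigma+1}. \tag{4}$$

We use the standard bound $\sup_l|J_l(2t)|\le C(1+|t|)^{-1/3}$ for Bessel functions. It gives the same decay for $e^{itT}:\ell^1\to\ell^\infty$, and hence $\|e^{itT}f\|_{L^6_t\ell^\infty}\le C\|f\|$ [12].

## II. Threshold Conditions for Two Solvable Models

### A. The planar model

For $g\approx\kappa\sqrt\sigma$, the early motion of the nearest neighbors of the origin will be governed by
$$i\chi'=\kappa e^{-|\chi|^2}\chi-\sqrt{2d},\qquad\chi(0)=0. \tag{5}$$
Define
$$\kappa_d=\sqrt{8d}\,\min_{\rho>0}\frac{\rho}{1-e^{-\rho^2}}\approx4.432\sqrt d. \tag{6}$$
The minimizer $\rho_*$ solves $e^{\rho^2}=1+2\rho^2$, so $\rho_*^2\approx1.256$.

**Lemma 1.** *If $0\le\kappa<\kappa_d$, then $\operatorname{Im}\chi>0$ at all positive times and $|\chi|\to\infty$.*

*Proof.* We have $(|\chi|^2)'=\sqrt{8d}\operatorname{Im}\chi$ and $(\operatorname{Re}\chi)'=\kappa e^{-|\chi|^2}\operatorname{Im}\chi$. Hence
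$$\sqrt{8d}\operatorname{Re}\chi=\kappa(1-e^{-|\chi|^2}),$$
and (6) gives $0\le\operatorname{Re}\chi\le(\kappa/\kappa_d)|\chi|$. The imaginary part is positive at small times. While it is positive, it is at least $m|\chi|$ with $m=(1-\kappa^2/\kappa_d^2)^{1/2}$, and so $|\chi|'\ge m\sqrt{2d}$. It therefore never returns to zero. ∎

### B. The half-chain with an end defect

On $\ell^2(\{1,2,\dots\})$ let $(D\eta)_n=\eta_{n+1}+\eta_{n-1}$ with $\eta_0=0$, and let
$$L\eta=D\eta+b\eta_1\delta_1,\qquad b>0,\qquad|b-1|\ge\varepsilon.$$
Put $\beta=\max(1,b)$. Here and in Section IV, constants depend only on $\varepsilon$. In particular they are uniform as $b\to\infty$. We write $\ell^2_j$ for the space with norm $\|\eta\|_{(j)}=\|(n^j\eta_n)\|$.

For $\mathfrak z=\varsigma+1/\varsigma$ with $|\varsigma|<1$, one has $\langle\delta_1,(\mathfrak z-L)^{-1}\delta_1\rangle=\varsigma/(1-b\varsigma)$. Thus $L$ has absolutely continuous spectrum $[-2,2]$. For $b<1$ there is no other spectrum. For $b>1$ there is one eigenvalue,
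$$E=b+b^{-1},\qquad\psi_n=r_0b^{1-n},\qquad r_0=(1-b^{-2})^{1/2},$$
with normalized eigenvector $\psi$. The appearance of this eigenvalue at $b=1$ produces the second barrier.

Let $P$ be the projection onto the continuous subspace. The formula for $\psi$ gives
$$\|P\delta_1\|=\frac1\beta,\qquad\|P\delta_1\|_{(8)}\le\frac C\beta,\qquad\langle\delta_1,LP\delta_1\rangle=\frac{\min(b,1/b)}{\beta^2}. \tag{7}$$
If $b>1$ and $\eta\perp\psi$, then $b\eta_1=-\sum_{n\ge2}b^{2-n}\eta_n$. In all cases, therefore,
$$\beta|\eta_1|+|\eta_2|\le C\|\eta\|_{(-4)}\qquad\text{whenever }P\eta=\eta. \tag{8}$$

We combine Strichartz and local smoothing norms, as in [8,13]. On any time interval let $\mathcal X=L^\infty_t\ell^2\cap L^6_t\ell^\infty\cap L^2_t\ell^2_{-4}$.

**Lemma 2.**

*(i) For $j=4,8$, the operator $h(L)P$ has norm at most $C\|h\|_{C^{10}[-2,2]}$ on $\ell^2_j$.*

*(ii) The matrix elements of the propagator satisfy*
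$$|(e^{itL}P)_{nm}|\le C\min\{(1+|t|)^{-1/3},\ n^3m^3(1+|t|)^{-3/2}\}.$$

*(iii) We have $\|e^{itL}Pf\|_{\mathcal X}\le C\|f\|$ and*
$$\Big\|\int_0^te^{i(t-t')L}P(F_1+F_2)\,dt'\Big\|_{\mathcal X}\le C\big(\|F_1\|_{L^2_t\ell^2_4}+\|F_2\|_{L^1_t\ell^2}\big).$$
*If the right side is finite on $[0,\infty)$, then $\int_0^\infty e^{-itL}P(F_1+F_2)\,dt$ converges in $\ell^2$.*

*Proof.* The spectral representation of $L$ is
$$(h(L)P)_{nm}=\frac2\pi\int_0^\pi h(2\cos k)\,\varpi(k)f_n(k)f_m(k)\,dk,$$
where
$$f_n=\frac{\sin nk-b\sin(n-1)k}{1+b},\qquad\varpi=\frac{(1+b)^2}{|1-be^{ik}|^2}.$$
The function $\varpi$ is even and periodic, and each of its derivatives is bounded uniformly in $b$. The product $f_nf_m$ is a combination of boundedly many cosines, with bounded coefficients and frequencies of modulus at least $|n-m|-1$. The matrix element is thus at most $C\|h\|_{C^{10}}(1+|n-m|)^{-10}$, which proves (i).

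Expanding $\varpi$ in its absolutely convergent Fourier series reduces the first bound in (ii) to the Bessel bound. For the second, note that $B=\varpi f_nf_m/\sin k$ is smooth, vanishes at $0$ and $\pi$, and has $C^2$ norm at most $Cn^3m^3$. Integration by parts turns the integral into $(2it)^{-1}\int_0^\pi e^{2it\cos k}B'\,dk$. Van der Corput's lemma supplies a further factor $|t|^{-1/2}$.

By (ii), $e^{itL}P$ decays like $|t|^{-1/3}$ from $\ell^1$ to $\ell^\infty$, and its norm from $\ell^2_4$ to $\ell^2_{-4}$ is integrable in time. The $TT^*$ argument, with the Hardy–Littlewood–Sobolev and Young inequalities respectively, gives the homogeneous estimate in (iii). The bound for $F_2$ follows from Minkowski's inequality. For $F_1$, duality gives the $L^\infty_t\ell^2$ bound and Young's inequality gives the $L^2_t\ell^2_{-4}$ bound. The $L^6_t\ell^\infty$ bound follows from the Christ–Kiselev lemma [14], by which an integral operator bounded from $L^2_t$ to $L^6_t$ stays bounded when restricted to $t'<t$. Applying the $\ell^2$ bound to tails gives the last assertion. ∎

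## III. Threshold Conditions for Trapping in the DNLS Model

### A. Explicit sufficient conditions

As in [6], we show that the conservation laws exclude certain values of $|v_0|^2$. We gain by also using the lattice symmetry and a total-variation estimate. Put
$$\tau_1(p)=2\sqrt{1-p^2},\qquad\tau_d(p)=2\sqrt{2dp(1-p)}+2d(1-p)\quad(d\ge2).$$

**Theorem 1.** *(a) If $0<p<1$ and*
$$g>\frac{(\sigma+1)\,\tau_d(p)}{1-p^{\sigma+1}-(2d)^{-\sigma}(1-p)^{\sigma+1}}, \tag{9}$$
*then $|v_0(t)|^2>p$ for all $t$.*

*(b) If $d=\sigma=1$, then $p=|v_0(t)|^2$ satisfies at all times*
$$(1-p)^2(1+p)(3+p)\le64/g^2.$$
*In particular, $\inf_t|v_0(t)|>0$ whenever $g>8/\sqrt3\approx4.62$.*

*Proof.* Suppose that $|v_0|^2=p$ at some time. Each site other than the origin has at least $2d$ images under the lattice symmetries, so its intensity is at most $(1-p)/2d$. Therefore
$$\sum|v_n|^{2\sigma+2}\le p^{\sigma+1}+(2d)^{-\sigma}(1-p)^{\sigma+1}.$$

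We claim that $\langle v,Tv\rangle\le\tau_d(p)$. For $d\ge2$, this follows by applying Cauchy–Schwarz to the bonds at the origin and $\|T\|=2d$ to the other bonds.

For $d=1$, put $a_n=|v_n|$, $M=\max a_n^2$ and $\tau=\langle a,Ta\rangle\ge\langle v,Tv\rangle$. On each side of the origin, $a_n^2$ goes from $p$ to $M$ and then to $0$. With $r=2M-p\ge p$, we obtain
$$2r\le\sum|a_{n+1}-a_n|(a_{n+1}+a_n)\le\sqrt{(2-\tau)(2+\tau)}.$$
Hence $\tau\le2\sqrt{1-r^2}\le\tau_1(p)$.

Under (9), these bounds contradict (4). Since $|v_0|^2$ is continuous and starts at $1$, part (a) follows.

For (b), use $\sum a_n^4\le p^2+(1-p)(r+p)/2$ in (4). This gives
$$\frac g4(1-p)(2+p)\le2\sqrt{1-r^2}+\frac g4(1-p)r\le\Big(4+\frac{g^2}{16}(1-p)^2\Big)^{1/2}.$$
Squaring proves the stated inequality, whose left side equals $3$ at $p=0$. ∎

For example, take $d=1$, $p=3/5$ and any $\sigma\ge3$. The denominator in (9) is at least $0.8672$, and $\tau_1=1.6$. Thus $g\ge1.85(\sigma+1)$ keeps more than 60% of the power at the excited site forever. This range includes positive energies, which (2) does not cover.

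### B. The sharp barrier

**Theorem 2.** *Fix $d\ge1$ and $\varepsilon>0$. For all sufficiently large $\sigma$ the following hold.*

*(a) If $g\ge(\kappa_d+\varepsilon)\sqrt\sigma$, then $|v_0(t)|^2>1-2/\sigma$ for all $t$.*

*(b) If $g\le(\kappa_d-\varepsilon)\sqrt\sigma$, then $\|v(t)-e^{itT}f\|\to0$ as $t\to\infty$ for some $f\in\ell^2$. In particular, $\|v(t)\|_\infty\to0$.*

*Proof.* For $p=1-\rho_*^2/\sigma$, the right side of (9) is $(\kappa_d+o(1))\sqrt\sigma$. This proves (a).

For (b), by compactness it suffices to consider a sequence with $\sigma\to\infty$ and $g/\sqrt\sigma\to\kappa<\kappa_d$. Limits $o(1)$ refer to this sequence, and $C$ depends only on $d$.

Write $v=e^{i\theta}(c\,\delta_0+w)$ with $w_0=0$, $x=\|w\|^2$ and $c=\sqrt{1-x}$. Let $e=T\delta_0$, let $\langle e,w\rangle=X+iY$, and let $D$ be the restriction of $T$ to $\mathbb Z^d\setminus\{0\}$. While $x<1$,
$$i\dot w=(\nu-D)w-ce-g|w|^{2\sigma}w,\qquad\nu=\dot\theta=gc^{2\sigma}+X/c,\qquad\dot x=2cY. \tag{10}$$
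In particular, $x\le2dt^2$.

*Crossing the barrier.* On bounded intervals of $\tau$, the function $Z(\tau)=\sqrt\sigma\,w(\tau/\sqrt\sigma)$ is bounded and satisfies
$$iZ'=\kappa e^{-\|Z\|^2}Z-e+o(1).$$
By Gronwall's inequality it converges to $\chi e/\sqrt{2d}$, where $\chi$ solves (5). By Lemma 1, for every fixed $B>0$ there is a time $t_1=O(\sigma^{-1/2})$ at which
$$\sigma x\ge B,\qquad Y>0,\qquad v(t_1)=e^{i\theta(t_1)}\delta_0+o(1).$$

*No return.* For $x\le1/4$, Eq. (4) gives $|X|\le C(g/\sigma+x)$. We also have $X^2\le2dx$, $g^2\le C\sigma$ and $xe^{-\sigma x}\le1/\sigma$. It follows that
$$|\nu X|\le Ce^{-\sigma x}+Cx+o(1).$$
Equation (10) now yields
$$\dot Y=2dc-\nu X+\operatorname{Re}\langle De,w\rangle+o(1)\ge\sqrt3-C\sqrt x-Ce^{-\sigma x}-o(1).$$

Fix a small $x_0=x_0(d)\le1/4$. If $B$ and $\sigma$ are large, then $\dot Y\ge1$ whenever $B/\sigma\le x\le x_0$. Consequently
$$x(t)\ge B/\sigma+(t-t_1)^2/2$$
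from $t_1$ until the time $t_2$ at which $x$ reaches $x_0$. Note that $t_2\ge t_0:=\sqrt{x_0/2d}$.

On $[t_1,t_2]$, the nonlinear term of (3) has norm at most $ge^{-\sigma x}$, whose time integral is at most $Ce^{-B}$. By Duhamel's formula,
$$\|v(t_2)-e^{i\theta(t_1)}e^{it_2T}\delta_0\|\le Ce^{-B}+o(1). \tag{11}$$

*Scattering.* The continuous function $\|e^{itT}\delta_0\|_\infty=\sup_l|J_l(2t)|^d$ is below $1$ for $t>0$ and tends to zero. It is therefore at most $1-3\gamma$ on $[t_0,\infty)$, for some $\gamma>0$ independent of $B$. Choose $B$ so that the right side of (11) is eventually below $\gamma$.

Let $\mathcal N(t)=g\int_{t_2}^t\|v\|_\infty^{2\sigma}dt'$. While $\mathcal N\le\gamma$, Duhamel's formula gives $\|v\|_\infty\le1-\gamma$ and $\|v\|_{L^6([t_2,t];\ell^\infty)}\le C$. Then
$$\mathcal N\le Cg(1-\gamma)^{2\sigma-6}=o(1).$$
By continuity, $\mathcal N<\gamma$ for all time. The nonlinear term is thus in $L^1_t\ell^2$, and $e^{-itT}v(t)$ converges. ∎

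### C. Comparison with the largest standing-wave energy

The rule $H_{ss}<H_0$, used in [1] for $d=2$ and $\sigma=1$, does not extend to large $\sigma$. To see this, let $\omega=2\sqrt{d\sigma}$. The real equation
$$w=(\omega-D)^{-1}\big[e+(\omega-\langle e,w\rangle)|w|^{2\sigma}w\big]$$
is a contraction on the ball $\|w\|\le2\|e\|/\omega$, and its solution is $w=e/\omega+O(\omega^{-2})$. With $a^{2\sigma}=\omega-\langle e,w\rangle$, the function $e^{i(\omega-2d)t}a(\delta_0+w)$ is a standing wave of the DNLS equation. Its energy is
$$2d-\frac{4d}\omega-\frac\omega\sigma+O\Big(\frac{\log\sigma}\sigma\Big)=2d-4\sqrt{d/\sigma}+O\Big(\frac{\log\sigma}\sigma\Big).$$

For $g=4.2\sqrt{d\sigma}$, the single-site datum has the lower energy $2d-4.2\sqrt{d/\sigma}+O(\sigma^{-1}\log\sigma)$. It also has more power than the standing wave, since the ratio of the powers is $\exp[(\log2.1-\frac12+o(1))/\sigma]>1$. Nevertheless it disperses completely, by Theorem 2(b).

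## IV. Threshold Conditions for Relaxation to a Solitary Wave

We now return to the chain and determine the final state.

**Theorem 3.** *Let $d=1$ and $0<\varepsilon<1$. There is a constant $K=K(\varepsilon)$ with the following property. Let $\sigma\ge3$ and $g\ge K\sqrt\sigma$, put*
$$b=\frac{2\sigma}g,\qquad\beta=\max(1,b),\qquad\lambda=\frac\beta g\le\frac1K,$$
*and assume $|b-1|\ge\varepsilon$. Then there are a localized solution $V$ of the equation in (3), a sequence $f\in\ell^2$ and real functions $\vartheta,\tau$ such that*
$$\|v(t)-e^{i\vartheta(t)}V(\tau(t))-e^{itT}f\|\to0\qquad(t\to\infty). \tag{12}$$

*(a) If $b<1$, then $V=e^{i\omega t}\phi$ is a positive, site-centered standing wave with $\omega=g-2b+O(1/g)$.*

*(b) If $b>1$, then $V$ is periodic up to a constant phase factor, with period $(2\pi/g)(1+O(\lambda))$. For a phase $\alpha(t)$ with $\dot\alpha=g(1+O(\lambda))$,*
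$$1-|v_0(t)|^2=\frac4{g^2}\Big[1+\Big(1-\frac{g^2}{4\sigma^2}\Big)\cos\alpha(t)+O(\lambda)+o(1)\Big]. \tag{13}$$
*Hence $|v_0(t)|$ has no limit, and $v$ does not relax to any standing wave.*

*(c) In both cases $\|V\|^2=1-\|f\|^2$, and*
$$\|f\|^2=\min\Big(\frac2{g^2},\frac1{2\sigma^2}\Big)(1+O(\lambda)),\qquad\frac{\langle f,Tf\rangle}{\|f\|^2}=\min(b,1/b)+O(\lambda). \tag{14}$$

*The constants in $O(\cdot)$ depend only on $\varepsilon$, and $o(1)$ refers to $t\to\infty$.*

The proof has four steps. We reduce the equation to the defect chain of Section II B, construct exact localized states, estimate the radiation around them, and show that one state is selected. The last two steps follow the modulation strategy of [15,8]. Here, however, the deviation from the final state is as large as the tail of that state, and all estimates must be uniform in $\sigma$. We take $K$ large throughout.

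### A. Reduction to the defect chain

For any even solution of the equation in (3) with $v_0\ne0$, write
$$v_0=ce^{i\theta},\qquad c=(1-2q/g^2)^{1/2},\qquad v_{\pm n}=g^{-1}e^{i\theta}z_n\quad(n\ge1).$$
The equation becomes
$$\dot q=2gc\operatorname{Im}z_1,\qquad i\dot z=(\nu-D)z-gc\,\delta_1+N(z),\qquad\dot\theta=\nu:=gc^{2\sigma}+\frac{2\operatorname{Re}z_1}{gc}, \tag{15}$$
where $N(z)_n=-g^{1-2\sigma}|z_n|^{2\sigma}z_n$. We have not used the condition $\|v\|=1$, so every solution of (15) gives a solution on the lattice.

The conserved quantities are $\mathcal M=\|z\|^2-q$ and
$$\mathcal K=\frac g2\Big(\frac g{\sigma+1}-\mathcal E\Big)=\frac{g^2(1-c^{2\sigma+2})}{2(\sigma+1)}-2c\operatorname{Re}z_1-\frac{\langle z,Dz\rangle}g-\frac{g^{-2\sigma}}{\sigma+1}\sum|z_n|^{2\sigma+2}.$$
Both vanish for the single-site datum $q=0$, $z=0$.

Set $\zeta=z_1-1$ and make the invertible real-affine change of variables
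$$s=q-1-\zeta-\bar\zeta,\qquad y_1=\zeta-\frac bg(s+1)-\frac b{2g}\bar\zeta,\qquad y_2=z_2-\frac1g,\qquad y_n=z_n\ \ (n\ge3).$$
We work in the region $|s|\le3$, $\|y\|\le3$. The symbol $O_1(\mu)$ denotes a function of $(s,y_1)$ whose $C^1$ norm is at most $C\mu$.

For $|z_n|\le10$ and $g\ge100$, the function $N(z)_n$ and its first two derivatives are bounded by $C\sigma^2g^{1-2\sigma}10^{2\sigma}\le C/g$. In particular,
$$|N(y+\eta)_n-N(y)_n-N(\eta)_n|\le C\lambda|y_n||\eta_n|\qquad(|y_n|,|\eta_n|\le3). \tag{16}$$

Since $2\sigma q/g^2=bq/g=O(\lambda)$, Taylor expansion gives $\nu=g-bq+O_1(\lambda\beta)$ and $gc=g+O_1(1/g)$. From (15) we then find
$$\dot s=S:=2(gc-\nu)\operatorname{Im}z_1+2\operatorname{Im}z_2-2\operatorname{Im}N(z)_1=2\operatorname{Im}y_2+O_1(\beta),$$
$$i\dot\zeta=\nu\zeta-b(s+1+\zeta+\bar\zeta)-y_2+O_1(\lambda\beta).$$
Differentiate $y_1$, using $i\dot{\bar\zeta}=-\nu\bar\zeta+\bar y_2+O_1(\beta)$. The terms $b(s+1)$ and $b\bar\zeta$ cancel, and we obtain
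$$i\dot y_1=(\nu-b)y_1-y_2-\frac bg\Big(2i\operatorname{Im}y_2+\frac12\bar y_2\Big)+O_1(\lambda\beta).$$
In the equation for $y_2$, the constant term of $-z_1$ cancels against $\nu/g=1+O_1(\lambda)$. In the equation for $y_3$, the shift of $z_2$ contributes $-1/g$. Altogether,
$$i\dot y=(\nu-L)y+R+N(y),\qquad\dot s=S. \tag{17}$$

The remainder $R$ is supported on the sites $1,2,3$. The functions $\nu,S,R$ depend only on $(s,y_1,y_2)$. In $C^1$ norm,
$$\nu-g,\ S=O(\beta),\qquad R_1=O(\lambda\beta),\qquad R_2,R_3=O(\lambda). \tag{18}$$
The formulas above also show that the derivatives with respect to $y_2$ do not carry the factor $\beta$. For differences $\Delta$ taken at fixed $s$, this means
$$|\Delta\nu|+|\Delta S|+\lambda^{-1}|\Delta R|\le C(\beta|\Delta y_1|+|\Delta y_2|). \tag{19}$$
The system is reversible: under $y\mapsto\bar y$, the triple $(\nu,S,R)$ becomes $(\nu,-S,\bar R)$.

Finally, with errors small in $C^1$,
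$$\mathcal M=\|y\|^2-s+O(\lambda),\qquad\mathcal K=s-1+O(\lambda). \tag{20}$$
For the single-site datum,
$$s(0)=1,\qquad y(0)=-(1+O(\lambda))\delta_1-g^{-1}\delta_2. \tag{21}$$
By (20) and continuity, this solution remains in our region, and
$$s=1+O(\lambda),\qquad\|y\|^2=1+O(\lambda)\qquad\text{for all }t. \tag{22}$$

### B. Exact localized states

*The case $b<1$.* Fix $s=a\in[\frac12,\frac32]$. The map $y\mapsto-(\nu-L)^{-1}(R+N(y))$ is a contraction on the real unit ball of $\ell^2_8$, because $\nu\ge g/2$ and $L$ is uniformly bounded on $\ell^2_8$. Its fixed point $y_a$ satisfies
$$\|y_a\|_{(8)}+\|\partial_ay_a\|_{(8)}\le C\lambda.$$
Reversibility gives $S=0$ for real $y$. Thus $(a,y_a)$ is an equilibrium of (17), that is, a standing wave. It is positive, because $z=gc(\nu-D-g^{1-2\sigma}|z|^{2\sigma})^{-1}\delta_1$ has a Neumann series with nonnegative terms.

*The case $b>1$.* Write $y=e^{-i\alpha}(r\psi+\xi)$ with $r>0$ and $P\xi=\xi$. Put
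$$I=(r,s),\qquad\Gamma=e^{i\alpha}\langle\psi,R+N(y)\rangle,\qquad Q=e^{i\alpha}P(R+N(y)).$$
Then (17) reads
$$\dot\alpha=\Omega:=\nu-E+\frac{\operatorname{Re}\Gamma}r,\qquad\dot I=W:=(\operatorname{Im}\Gamma,S),\qquad i\dot\xi=\Big(E-L-\frac{\operatorname{Re}\Gamma}r\Big)\xi+Q. \tag{23}$$
Consider the range $r_0/4\le r\le9/4$, $|s|\le2$, $\|\xi\|_{(8)}\le1/2$, and note that $r_0$ is bounded below in terms of $\varepsilon$. By (7) and (18), in $C^1$ norm with respect to $(I,\xi)$,
$$\Omega-g,\ W=O(b),\qquad\Gamma=O(\lambda b),\qquad Q=O(\lambda)\text{ in }\ell^2_8.$$
For $Q$, the large component $R_1$ is compensated by the smallness of $P\delta_1$.

Taking $\alpha$ as the independent variable, we obtain
$$I'=W/\Omega,\qquad ig\xi'-(E-L)\xi=G, \tag{24}$$
where
$$G=\Big(\frac g\Omega-1\Big)(E-L)\xi+\frac g\Omega\Big(Q-\frac{\operatorname{Re}\Gamma}r\xi\Big).$$
Here $W/\Omega=O(\lambda)$ in $C^1$. Also $\|G\|_{(8)}\le C\lambda(1+b\|\xi\|_{(8)})$, and $G$ has Lipschitz constant at most $C\lambda b$.

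For a given $2\pi$-periodic $G$, the second equation in (24) has the unique periodic solution
$$\xi(\alpha)=-\frac ig\int_0^{2\pi}\frac{e^{-i\varphi(E-L)/g}}{1-e^{-2\pi i(E-L)/g}}\,PG(\alpha-\varphi)\,d\varphi. \tag{25}$$
For $\mu\in[-2,2]$ we have $b/C\le E-\mu\le g/2$. This inequality keeps every harmonic of the pulsation off the phonon band. The multiplier in (25), including the factor $1/g$, is $(E-\mu)^{-1}$ times a smooth function of $(E-\mu)/g\in[0,\frac12]$. By Lemma 2(i), the solution operator has norm at most $C/b$ on continuous periodic $\ell^2_8$-valued functions.

Let $a=(\bar r,\bar s)$ lie in the rectangle $[r_0/2,2]\times[\frac12,\frac32]$. Consider continuous $2\pi$-periodic pairs $(I,\xi)$ with
$$I(-\alpha)=I(\alpha),\qquad\xi(-\alpha)=\overline{\xi(\alpha)},\qquad|I-a|\le r_0/4,\qquad\|\xi\|_{(8)}\le1/2.$$
Map such a pair to $a+\int_0^\alpha W/\Omega$ together with the right side of (25). By reversibility, $W/\Omega$ is odd in $\alpha$ and $G(-\alpha)=\overline{G(\alpha)}$. The image is therefore periodic and has the same symmetries. The estimates above show that the map preserves this set and has Lipschitz constant $O(\lambda)$.

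Its fixed point $(I_a,\xi_a)$ is $C^1$ in $(\alpha,a)$, and
$$I_a-a=O(\lambda)\text{ in }C^1,\qquad\|\xi_a\|_{(8)}\le\frac{C\lambda}b,\qquad\|\partial_a\xi_a\|_{(8)}+\|\partial_\alpha\xi_a\|_{(8)}\le C\lambda. \tag{26}$$
Each $a$ gives an exact localized solution on the lattice. It is periodic up to a phase factor, with period $\int_0^{2\pi}d\alpha/\Omega=(2\pi/g)(1+O(\lambda))$.

### C. Control of the radiation

We now decompose the single-site solution as a member of these families plus a remainder $e^{-i\alpha}\eta$. Below, $\Delta$ denotes the value of a function on the solution minus its value on that member. We claim that
$$i\dot\eta=(\nu-\dot\alpha-L)\eta+P(N(\eta)+F),\qquad\|F\|_{(4)}\le C\lambda\|\eta\|_{(-4)}. \tag{27}$$

For $b<1$, take $\alpha=0$, $a=s$ and $\eta=y-y_a$. Subtracting the equilibrium equation from (17) gives
$$F=(\Delta\nu)y_a+\Delta R+[N(y_a+\eta)-N(y_a)-N(\eta)]-i(\Delta S)\,\partial_ay_a.$$
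The claim follows from (16) and (19).

For $b>1$, we work on the maximal time interval on which $|I-(r_0,1)|<r_0/4$. By (21), this interval contains $t=0$. By (26), the equation $I_a(\alpha(t))=I(t)$ determines $a=a(t)$. Set $\eta=\xi-\xi_a(\alpha)$, so that $P\eta=\eta$.

Estimates (8) and (19), together with the decay of $\psi$, give
$$|\Delta\Omega|+|\Delta W|+\lambda^{-1}|\Delta\Gamma|\le C\|\eta\|_{(-4)}.$$
Adding (16) and Lemma 2(i), we also get
$$\|\Delta Q-PN(\eta)\|_{(4)}\le C\lambda\|\eta\|_{(-4)}.$$
Subtracting the equations of the exact state from (23), we find
$$(\partial_aI_a)\dot a=\Delta W-(\partial_\alpha I_a)\Delta\Omega,$$
$$F=\Delta Q-PN(\eta)-\frac{\operatorname{Re}\Delta\Gamma}r\xi_a-i(\partial_\alpha\xi_a)\Delta\Omega-i(\partial_a\xi_a)\dot a.$$
The first identity gives $|\dot a|\le C\|\eta\|_{(-4)}$. The second, together with (26), proves (27).

In both cases $\|\eta\|\le2$ by (22). Since $\sigma\ge3$, it follows that $\|N(\eta)\|\le\lambda\|\eta\|_\infty^6\|\eta\|$. Multiplying $\eta$ by $e^{i(\theta-\alpha)}$ removes the real scalar $\nu-\dot\alpha$ from (27) and changes no norm. On every finite subinterval $[0,t]$, Lemma 2(iii) then gives
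$$\|\eta\|_{\mathcal X}\le C\|\eta(0)\|+C\lambda\big(\|\eta\|_{\mathcal X}+\|\eta\|_{\mathcal X}^7\big).$$
A continuity argument yields $\|\eta\|_{\mathcal X}\le C\|\eta(0)\|$. The Duhamel term therefore has $\ell^2$ norm at most $C\lambda\|\eta(0)\|$.

By (7), (21) and the bounds on the families,
$$\eta(0)=\pm P\delta_1+O(\lambda/\beta).$$
Hence $\|\eta(t)\|=\beta^{-1}(1+O(\lambda))$. For $b>1$, this and (22) imply
$$r^2=\|y\|^2-\|\xi\|^2=r_0^2+O(\lambda),\qquad s=1+O(\lambda). \tag{28}$$
Thus $I$ stays strictly inside the prescribed neighborhood, and the estimates hold for all $t\ge0$.

By Lemma 2(iii), there is a vector $\eta_+=P\eta_+$ such that
$$e^{i(\theta-\alpha)}\eta=e^{itL}\eta_++o(1)\quad\text{in }\ell^2. \tag{29}$$
Up to a constant phase, $\eta_+=P\delta_1+O(\lambda/\beta)$. Lemma 2(ii) and density give $\|\eta(t)\|_\infty\to0$.

### D. Selection of the final state

The variables $(q,z)$ of the solution differ from those of the exact state with parameter $a(t)$ by $(0,e^{-i\alpha}\eta)+o(1)$. The exact states are uniformly bounded in $\ell^1$ and $\|\eta\|_\infty\to0$, so the cross terms in the conserved quantities vanish in the limit. Let $\mathcal M(a)$ and $\mathcal K(a)$ be their values on the exact state. Then
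$$\mathcal M(a(t))\to-\|\eta_+\|^2,\qquad\mathcal K(a(t))\to g^{-1}\langle\eta_+,L\eta_+\rangle. \tag{30}$$

For $b<1$, Eq. (20) gives $\mathcal K'(a)=1+O(\lambda)$. For $b>1$, Eqs. (20) and (26) show that $a\mapsto(\mathcal M,\mathcal K)$ is $O(\lambda)$-close in $C^1$ to $(\bar r^2-\bar s,\ \bar s-1)$. This map is therefore bi-Lipschitz on the parameter rectangle. In both cases (30) forces $a(t)$ to converge. Let $V$ be the exact state with the limiting parameter.

It remains to express the radiation as a free wave. Let $\iota$ be the even extension to $\mathbb Z$ with value $0$ at the origin. Then
$$(T\iota-\iota L)\eta=\eta_1(2\delta_0-b\delta_1-b\delta_{-1}).$$
By Lemma 2(ii), this quantity is integrable in time along $e^{itL}P\eta$ whenever $\eta\in\ell^2_4$. By density, the limit
$$f=g^{-1}\lim_{t\to\infty}e^{-itT}\iota\,e^{itL}\eta_+$$
exists. Together with (29), this proves (12). When $b>1$, we choose $\tau(t)$ so that the angle of $V$ at time $\tau(t)$ equals $\alpha(t)$.

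Since $(e^{itL}\eta_+)_1\to0$, we have
$$\|f\|^2=\frac2{g^2}\|\eta_+\|^2,\qquad\langle f,Tf\rangle=\frac2{g^2}\langle\eta_+,L\eta_+\rangle.$$
Now (7) and $\|LP\|\le2$ give (14), and the first limit in (30) gives $\|V\|^2=1-\|f\|^2$.

Finally, $1-|v_0|^2=2q/g^2$ and $q=2+2\operatorname{Re}y_1+O(\lambda)$. For $b<1$, the limit state has $q=2+O(1/g)$, so $\omega=\nu=g-2b+O(1/g)$. For $b>1$, Eqs. (26) and (28) give
$$y_1=r_0^2e^{-i\alpha}+O(\lambda)+o(1),$$
which is (13). This completes the proof of Theorem 3. ∎

## V. Conclusions and Future Challenges

For large $\sigma$, trapping and relaxation have different thresholds. Trapping is decided on the time scale $\sigma^{-1/2}$ by the planar model (5). Relaxation is decided by an effective defect of strength $b=2\sigma/g$, which the central site induces on its neighbors. When $b>1$ the defect has a bound state whose harmonics all miss the phonon band, and the part of the excitation stored in it is never radiated. The value $b=1$ agrees with the energetic condition (2) to leading order. For fixed $\sigma$ and large $A$ we have $b\to0$, consistent with the absence of internal modes near the anti-continuum limit [16].

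Equation (14) gives the selection rule sought in [1], in the regime of Theorem 3. The localized state loses the power
$$A^2\min\big(2g^{-2},\tfrac12\sigma^{-2}\big)(1+O(\lambda)),$$
and the energy lost per unit of power is
$$2-\min\Big(\frac{2\sigma}g,\frac g{2\sigma}\Big)+O(\lambda).$$

Several questions remain. We have not computed $K$, nor the size of $\sigma$ required in Theorem 2. For $\kappa_1\sqrt\sigma<g<K\sqrt\sigma$ we prove trapping but do not identify the final state, because harmonics of the pulsation may enter the band there. The relaxation barrier is established only on the chain. For the cubic chain, Theorem 1 proves trapping at the excited site only for $g>8/\sqrt3$. The exact cubic threshold and the convergence of cubic solutions remain open, since the dispersive estimates used here do not control a cubic nonlinearity in one dimension.
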